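\documentclass[twoside,a4paper]{article}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\theorembodyfont{\itshape}
\theoremheaderfont{\scshape}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\noindent{\scshape Proof.}}{\hspace{2mm} $\square$ \par\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}
\thispagestyle{empty}

\begin{center}
\textbf{\large A SHORT PROOF THAT THE BEECHES WIN \\ IN THE ECOLOGICAL SUCCESSION MODEL}
\footnote{\textit{Mathematics Subject Classification}. 60K35.}
\footnote{\textit{Key words and phrases}. Succession, contact process, free path, pattern theorem.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In Lanchier's succession model, brackens and beeches compete for the vacant sites of $\Z^d$, and each bracken is eventually replaced by a beech.
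His main theorem says that a translation invariant population converges to the equilibrium of the beeches when their birth rate is supercritical and at least that of the brackens.
We give a short elementary proof, which is the same in all dimensions and for equal or unequal birth rates.
It uses no renewal structure, random walk estimate or block construction.
It also shows that the density of brackens decays exponentially, uniformly in the initial configuration.
\end{abstract}

\section{\normalsize\bf Introduction}
\label{introduction}

The succession model of Lanchier (2003) is a Markov process $\eta_t$ on $\{0,1,2\}^{\Z^d}$, where 0 stands for a vacant site, 1 for a bracken and 2 for a beech.
Fix a norm on $\R^d$ and a positive integer $M$, put $\mathcal V = \{y \in \Z^d : \|y\| \leq M\}$, and write $v_i(x,\eta)$ for the fraction of the sites of $x + \mathcal V$ that are in state $i$.
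The transitions at $x$ are
$$
\begin{array}{ll}
0 \to 1 \ \text{ at rate } \lambda_1 \, v_1(x,\eta), \qquad & 1 \to 2 \ \text{ at rate } 1, \\[3pt]
0 \to 2 \ \text{ at rate } \lambda_2 \, v_2(x,\eta), & 2 \to 0 \ \text{ at rate } 1.
\end{array}
$$
Two distinct sites are neighbors if their difference is in $\mathcal V$.
As usual, the resulting graph is taken to be connected.\footnote{This is implicit in Lanchier (2003), and Theorem \ref{main} is false without it: fill each component with beeches with probability $1/2$, independently, and condition on at least one component being filled.}

On their own, the beeches form a contact process with parameter $\lambda_2$; see Liggett (1999), Part I.
In particular, the process $\bar\eta_t$ started with a beech at every site converges in distribution.
Its limit $\mu_2$, the upper invariant measure, has positive density when $\lambda_2$ exceeds a critical value $\lambda_c$.
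Our purpose is to give a simple proof of the following result, which contains both parts of the main theorem of Lanchier (2003, Theorem 2).
See also Lanchier (2005).

\begin{theor}
\label{main}
Let $\lambda_2 > \lambda_c$ and $0 \leq \lambda_1 \leq \lambda_2$.
If the law of $\eta_0$ is translation invariant and gives no mass to the empty configuration, then $\eta_t \Rightarrow \mu_2$ as $t \to \infty$.
\end{theor}

The only earlier proof we know is Lanchier's, which builds on the work of Neuhauser (1992) on the multitype contact process.
The paths of the ancestors of a site are cut at renewal points, whose exponential tails ultimately come from the block construction of Bezuidenhout and Grimmett (1990).
Three cases are then treated separately: $\lambda_1 < \lambda_2$; equal rates in $d \leq 2$, by recurrence and coalescence; and equal rates in $d \geq 3$, by transience.
The theory of the multitype contact process with unequal rates has since been extended by Cox and Schinazi (2009) and by Mountford, Barrios Pantoja and Valesin (2019).
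At equal rates, however, that process admits coexistence in $d \geq 3$, so a proof of Theorem \ref{main} has to exploit the transition $1 \to 2$.

We use this transition locally.
A bracken about to colonize a site may find it held by one of its own earlier offspring, which has meanwhile become a beech.
A first moment computation shows that this alone eliminates the brackens, and gives a rate.

\begin{theor}
\label{decay}
Let $0 \leq \lambda_1 \leq \lambda_2$.
There is a constant $c > 0$ such that, for every initial distribution,
$$ P(\eta_t(x) = 1) \ \leq \ 2 e^{-ct} \qquad \text{for all } x \in \Z^d \text{ and } t \geq 0. $$
\end{theor}

Once the brackens are this rare, Theorem \ref{main} follows by duality.
Apart from the graphical construction and the basic facts on the contact process recalled here and in Sect.~\ref{construction}, the only result we quote is the Mecke formula for Poisson processes.

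Several ingredients come from earlier work.
The ordering of ancestors is due to Neuhauser (1992).
Its description by free paths, and Lemma \ref{free} in the setting of the multitype contact process, are essentially in Mountford and Valesin (2015, Sect.~2.3) and Mountford, Barrios Pantoja and Valesin (2019, Sect.~2).
Showing by local modification that a distinguished path must contain a given pattern is an idea of Kesten (1963), used in first-passage percolation by van den Berg and Kesten (1993) and Jacquet (2022).
Finally, the deduction of Theorem \ref{main} adapts the argument of Harris (1976) for the contact process with a translation invariant initial law.

Sect.~\ref{construction} sets up the graphical representation and the free paths.
Theorem \ref{decay} is proved in Sect.~\ref{extinction} and Theorem \ref{main} in Sect.~\ref{convergence}.

\section{\normalsize\bf Construction and properties of free paths}
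\label{construction}

Following Harris (1972), we build the process from independent Poisson processes of \emph{marks}, which are also independent of $\eta_0$.
Each site receives crosses $\times$ at rate 1.
Each ordered pair of neighbors receives \emph{unlabelled arrows} at rate $a = \lambda_1/|\mathcal V|$ and \emph{2-arrows} at rate $(\lambda_2 - \lambda_1)/|\mathcal V|$.
A cross changes 1 into 2 and 2 into 0.
Beeches give birth onto vacant sites through all arrows, and brackens through unlabelled arrows only.
Almost surely, no two marks are simultaneous.

A \emph{chain} from $(x_0,s)$ to $(x,t)$ consists of sites $x_0, \ldots, x_n = x$ and times $s = s_0 < s_1 < \cdots < s_n \leq t$ with an arrow from $x_{i-1}$ to $x_i$ at time $s_i$ for $1 \leq i \leq n$.
We view it as a trajectory on $[s,t]$ that jumps to $x_i$ at time $s_i$.
A \emph{path} is a chain that meets no cross.
Since arrows enter a site at total rate at most $\lambda_2$,
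\begin{equation}
\label{count}
\E\,(\text{number of chains with $n$ jumps from time $s$ to $(x,t)$}) \ \leq \ \frac{(\lambda_2 (t-s))^n}{n!}.
\end{equation}
In particular, only finitely many chains go from time $s$ to $(x,t)$.

If $(x,t)$ is occupied, tracing the successive births back to time $s$ gives a chain, its \emph{line of descent}.
Along this chain the state is never 0, and it changes only at a cross, from 1 to 2.
Hence a line of descent either is a path or starts at a bracken.
The line of descent of a bracken is a path of unlabelled arrows that starts at a bracken.

Now fix a time $s$ and a set $A \subset \Z^d$.
For $u \geq s$, let $\xi_u$ be the set of sites reached at time $u$ by a path from $A \times \{s\}$.
Such a path is called \emph{$A$-free} if $x_i \notin \xi_{s_i-}$ at each of its jumps.
This notion depends only on $A$ and on the marks after time $s$.

\begin{lemma}
\label{free}
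The following statements hold almost surely.
\begin{enumerate}
\item[a.] If $x \in \xi_t$, exactly one $A$-free path ends at $(x,t)$.
\item[b.] Suppose that $A$ contains all the brackens of $\eta_s$.
If an $A$-free path is on a beech at some time, then it is on a beech at all later times.
\end{enumerate}
Both remain true if paths, and hence $\xi$ and free paths, are defined using unlabelled arrows only.
\end{lemma}

\begin{proof}
The argument is the same for both kinds of paths.
A free path stays in $\xi$, and can jump to a site only at a moment when that site enters $\xi$.
If $x \in \xi_u$ for all $u \in [s,t]$, the constant path is therefore the only free path to $(x,t)$.
Otherwise, let $u$ be the last time in $(s,t]$ at which $x$ enters $\xi$.
There is no cross at $x$ during $[u,t]$, and the unique arrow at time $u$ comes from a site $z \in \xi_{u-}$.
The free paths to $(x,t)$ are then exactly the free paths to $(z,u)$ continued through this arrow.
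We repeat the argument from $(z,u)$.
The procedure stops by \eqref{count}, which proves a.

Under the assumption of b, the lines of descent show that $\xi_u$ contains all the brackens of $\eta_u$ for every $u \geq s$.
So a free path never jumps onto a bracken.
When it jumps from a beech, the target either holds a beech already or receives one.
Between jumps it meets no cross, so its state does not change.
\end{proof}

Finally, let $D_s(x,t)$ be the set of sites $y$ with a path from $(y,s)$ to $(x,t)$, all arrows being allowed.
By time reversal, $D_{t-r}(x,t)$ has the law at time $r$ of the contact process with parameter $\lambda_2$ started from $\{x\}$.
Let $\rho_r$ be the probability that this set is nonempty, and $\rho$ the decreasing limit of $\rho_r$.
We build $\bar\eta_t$ from the same marks as $\eta_t$, so that $\bar\eta_t(x) = 2$ exactly when $D_0(x,t) \neq \varnothing$.
Thus $\rho$ is the density of $\mu_2$, and $\rho > 0$ if $\lambda_2 > \lambda_c$.

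\section{\normalsize\bf Proof of Theorem \ref{decay}}
\label{extinction}

We exhibit a pattern of four marks that puts a beech on the free path to $(x,t)$.
We then show that requiring a path to be free can only favor this pattern, and conclude by summing over paths.

Fix $(x,t)$.
We may assume that $\eta_0$ is deterministic, and that $\lambda_1 > 0$ since otherwise $P(\eta_t(x) = 1) \leq e^{-t}$.
Let $A$ be the set of brackens of $\eta_0$.
\emph{In this section, paths start from $A \times \{0\}$ and use unlabelled arrows only, and free means $A$-free.}
Both species can use these arrows, so every such path is occupied at all times.

An \emph{itinerary} $\gamma$ is a sequence of successively neighboring sites $x_0, \ldots, x_n = x$, with $n \geq 0$ and $x_0 \in A$, together with times $0 = s_0 < s_1 < \cdots < s_n < t$.
For $1 \leq i \leq n$, its $i$-th \emph{window} is the part of the graphical representation made of the crosses at $x_i$ and the arrows of either kind into or out of $x_i$, during the open interval $(s_{i-1},s_i)$.
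The windows are disjoint.
Let $Q_i = Q_i(\gamma)$ be the event that the $i$-th window contains exactly four marks, which in chronological order are
$$ \times, \qquad \times, \qquad \text{an unlabelled arrow from } x_{i-1} \text{ to } x_i, \qquad \times. $$
If $\kappa$ denotes the total rate of the marks involving a given site, then
$$ P(Q_i) \ = \ q(s_i - s_{i-1}), \qquad \text{where} \quad q(\ell) \ = \ a \, e^{-\kappa \ell} \, \ell^4/4! \ > \ 0 \quad \text{for } \ell > 0. $$

\begin{lemma}
\label{pattern}
If $\gamma$ is a free path and $Q_i$ occurs for some $i$, then $\eta_t(x) = 2$.
\end{lemma}

\begin{proof}
The site $x_{i-1}$ is occupied by the same species throughout $[s_{i-1},s_i]$.
The first two crosses empty $x_i$, whatever its previous state.
The successive states of $x_i$ are therefore as follows.
$$
\begin{array}{c|cccc}
\text{state of } x_{i-1} & \text{after two crosses} & \text{after the arrow} & \text{after the last cross} & \text{at time } s_i \\ \hline
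1 & 0 & 1 & 2 & 2 \\
2 & 0 & 2 & 0 & 2
\end{array}
$$
In both cases $\gamma$ is on a beech at time $s_i$, and Lemma \ref{free}.b applies.
\end{proof}

To sum over paths, write $\omega$ for the set of marks and $\nu$ for its intensity.
The Mecke formula (Last and Penrose, 2017, Theorem 4.4) states that, for measurable $f \geq 0$,
$$ \E \sum_{\substack{z_1, \ldots, z_n \in \omega \\ \text{distinct}}} f(z_1, \ldots, z_n, \omega) \ = \
\int \E \, f(z_1, \ldots, z_n, \omega \cup \{z_1, \ldots, z_n\}) \ \nu(dz_1) \cdots \nu(dz_n). $$
Let $m$ be the measure on itineraries that equals $a^n \, ds_1 \cdots ds_n$ for each choice of $n$ and $x_0, \ldots, x_n$.
Let $\omega + \gamma$ be obtained by adding to $\omega$ the $n$ unlabelled arrows of $\gamma$, none of which lies in a window.
Let $F_\gamma$ be the event that $\gamma$ is a free path in $\omega + \gamma$.
Since at most one free path ends at $(x,t)$, the Mecke formula gives
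\begin{equation}
\label{mass}
\int P(F_\gamma) \, m(d\gamma) \ \leq \ 1.
\end{equation}
If $\eta_t(x) = 1$, then $x \in \xi_t$, so the free path to $(x,t)$ exists, and by Lemma \ref{pattern} none of its events $Q_i$ occurs.
The same formula thus gives
\begin{equation}
\label{first-moment}
P(\eta_t(x) = 1) \ \leq \ \int P(F_\gamma \cap Q_1^c \cap \cdots \cap Q_n^c) \, m(d\gamma).
\end{equation}
The next lemma bounds the integrand.
It rests on the fact that no path can get through the pattern.

\begin{lemma}
\label{correlation}
For every itinerary $\gamma$,
$$ P(F_\gamma \cap Q_1^c \cap \cdots \cap Q_n^c) \ \leq \ w(\gamma) \, P(F_\gamma), \qquad \text{where} \quad
w(\gamma) \ = \ \prod_{i=1}^n \big(1 - q(s_i - s_{i-1})\big). $$
\end{lemma}

\begin{proof}
Suppose that $\omega \in F_\gamma$, and that $\omega' \in Q_i$ agrees with $\omega$ outside the $i$-th window.
We claim that $\omega' \in F_\gamma$.
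First, $\gamma$ is at $x_{i-1} \neq x_i$ during $(s_{i-1},s_i)$, so it still meets no cross.
Next, no path of $\omega' + \gamma$ that lasts through the interval $(s_{i-1},s_i)$ can visit $x_i$ during this interval.
Indeed, it would have arrived before the last cross of the window, and there is no arrow by which to leave.
Such a path is therefore also a path of $\omega + \gamma$.
Hence passing from $\omega + \gamma$ to $\omega' + \gamma$ can only shrink $\xi_{s_j-}$ for $j \geq i$, and it does not change $\xi_{s_j-}$ for $j < i$.
So $\gamma$ is still free, as claimed.

Put $H_i = F_\gamma \cap Q_1^c \cap \cdots \cap Q_{i-1}^c$, and condition on the marks outside the $i$-th window.
They determine $Q_1, \ldots, Q_{i-1}$ and are independent of $Q_i$.
By the claim, either no content of the window realizes $H_i$, or every content that realizes $Q_i$ does.
Therefore $P(H_i \cap Q_i) \geq P(Q_i) P(H_i)$, that is,
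$$ P(H_{i+1}) \ \leq \ (1 - P(Q_i)) \, P(H_i). $$
Applying this for $i = 1, \ldots, n$ proves the lemma.
\end{proof}

We can now conclude.
By dominated convergence, there is a $\theta \geq 1$, depending only on $\lambda_1$, $\lambda_2$ and $\mathcal V$, such that
$$ I \ := \ \lambda_1 \int_0^\infty e^{-\ell/2} \, (1 - q(\ell))^\theta \, d\ell \ \leq \ \frac12. $$
On $F_\gamma$ the itinerary meets no cross, so
$$ P(F_\gamma) \ \leq \ e^{-t} \ \leq \ e^{-t/2} \, \prod_{i=1}^n e^{-(s_i - s_{i-1})/2}. $$
Combine \eqref{first-moment} with Lemma \ref{correlation}, and apply H\"older's inequality to the measure $P(F_\gamma) \, m(d\gamma)$, whose mass is at most 1 by \eqref{mass}.
This gives
$$ P(\eta_t(x) = 1)^\theta \ \leq \ \bigg( \int w(\gamma) \, P(F_\gamma) \, m(d\gamma) \bigg)^{\theta}
\ \leq \ \int w(\gamma)^\theta \, P(F_\gamma) \, m(d\gamma)
\ \leq \ e^{-t/2} \sum_{n \geq 0} I^n. $$
In the last step, we bounded the number of sequences $x_0, \ldots, x_n$ by $|\mathcal V|^n$ and integrated each increment $s_i - s_{i-1}$ over $(0,\infty)$.
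The right-hand side is at most $2e^{-t/2}$, so Theorem \ref{decay} holds with $c = 1/(2\theta)$. \hspace{2mm} $\square$

\section{\normalsize\bf Proof of Theorem \ref{main}}
\label{convergence}

We now work under the assumptions of Theorem \ref{main}, and paths may again use all arrows.
We shall prove that $\eta_t(x) = \bar\eta_t(x)$ with probability tending to 1.
The main point is that, at a large time $s$, a set of $s^{2d+1}$ sites is large enough to contain a beech but too small to contain a bracken.
We start with the sites that are vacant in $\bar\eta_t$.

\begin{lemma}
\label{upper}
$P(\eta_t(x) \neq 0, \ \bar\eta_t(x) = 0) \to 0$ as $t \to \infty$.
\end{lemma}

\begin{proof}
Let $r < t$.
On this event, either the line of descent of $(x,t)$ from time $t - r$ is a path, in which case $D_{t-r}(x,t) \neq \varnothing = D_0(x,t)$, or it starts at a bracken.
The chains from time $t - r$ to $(x,t)$ are independent of $\eta_{t-r}$, and by \eqref{count} their expected number is at most $e^{\lambda_2 r}$.
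By Theorem \ref{decay}, the probability is thus at most
$$ \rho_r - \rho_t + 2 \, e^{\lambda_2 r} \, e^{-c(t-r)}. $$
Let $t \to \infty$ and then $r \to \infty$.
\end{proof}

To find beeches, we introduce the nonincreasing function of $k$
$$ p_s(k) \ = \ \sup \, \{\, P(\eta_s \text{ has no beech in } S) \, : \, S \subset \Z^d, \ |S| \geq k \,\}. $$
Let $B(y,R)$ be the set of sites within $R$ steps of $y$ in the neighbor graph, so that $|B(y,R)| = O(R^d)$.
By a greedy choice, any set of at least $n \, |B(0,2R)|$ sites contains the centers of $n$ disjoint balls of radius $R$.
The following lemma is the only place where the translation invariance of $\eta_0$ is needed.

\begin{lemma}
\label{time-one}
$p_1(k) \to 0$ as $k \to \infty$.
\end{lemma}

\begin{proof}
The probability $\varepsilon_R$ that $B(y,R)$ is initially vacant does not depend on $y$, and tends to 0 as $R \to \infty$.
If the ball is not vacant, let $z$ be an occupied site closest to $y$.
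Suppose that during $[0,1]$ there is a cross at $z$ in case $z$ holds a bracken, then one arrow along each successive edge of a shortest route from $z$ to $y$, and no other cross in the ball or arrow pointing to one of its sites.
Then $\eta_1(y) = 2$.
Given $\eta_0$, this event has probability at least some $\delta_R > 0$, and the events attached to disjoint balls are independent.

If $|S|$ is large enough, $S$ contains the centers of $n$ disjoint balls of radius $R$.
By Markov's inequality, at least half of these balls are initially nonvacant, except with probability at most $2\varepsilon_R$.
Hence
$$ \limsup_{k \to \infty} \, p_1(k) \ \leq \ 2\varepsilon_R + (1 - \delta_R)^{n/2}. $$
Let $n \to \infty$ and then $R \to \infty$.
\end{proof}

Free paths carry this estimate to later times.

\begin{lemma}
\label{time-s}
$p_s(s^{2d+1}) \to 0$ as $s \to \infty$ through the integers.
\end{lemma}

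\begin{proof}
Fix $n$.
For $s$ large, every set $S$ with $|S| \geq s^{2d+1}$ contains sites $y_1, \ldots, y_n$ such that the balls $B(y_j,s^2)$ are disjoint.
Let $G_j$ be the event that $D_1(y_j,s) \neq \varnothing$ and no chain from time 1 to $(y_j,s)$ has $s^2$ jumps.
On $G_j$, all chains from time 1 to $(y_j,s)$ have fewer than $s^2$ jumps, and so stay in $B(y_j,s^2)$.
The event $G_j$ is determined by the marks inside this ball, so $G_1, \ldots, G_n$ are independent.
By \eqref{count},
$$ P(G_j) \ \geq \ \rho - \frac{(\lambda_2 s)^{s^2}}{(s^2)!} \ \geq \ \frac{\rho}{2} \qquad \text{for $s$ large}. $$
For each $j$ such that $G_j$ occurs, take the starting site of the $\Z^d$-free path from time 1 to $(y_j,s)$.
These sites are distinct, and the set they form is independent of $\eta_1$.
If one of them holds a beech at time 1, then $S$ contains a beech at time $s$ by Lemma \ref{free}.b.
Consequently,
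$$ \limsup_{s \to \infty} \, p_s(s^{2d+1}) \ \leq \ \E \, p_1(N_n), $$
where $N_n$ is binomial with parameters $n$ and $\rho/2 > 0$.
By Lemma \ref{time-one}, the right-hand side tends to 0 as $n \to \infty$.
\end{proof}

\begin{lemma}
\label{lower}
$\liminf_{t \to \infty} P(\eta_t(x) = 2) \geq \rho$.
\end{lemma}

\begin{proof}
Fix $s$ and $k$, and let $t > s$.
On the event $|D_s(x,t)| \geq k$, define distinct sites $y_1, \ldots, y_k$ recursively: $y_j$ is the starting site of the $A_j$-free path from time $s$ to $(x,t)$, where $A_j = \Z^d \setminus \{y_1, \ldots, y_{j-1}\}$.
This path exists by Lemma \ref{free}.a.
Suppose that, at time $s$, none of the $k$ sites holds a bracken and some $y_j$ holds a beech.
Then $A_j$ contains all the brackens of $\eta_s$, and Lemma \ref{free}.b gives $\eta_t(x) = 2$.
The set $D_s(x,t)$ and the sites $y_j$ depend only on the marks after time $s$, so they are independent of $\eta_s$.
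Theorem \ref{decay} therefore yields
\begin{equation}
\label{density}
P(\eta_t(x) = 2) \ \geq \ P(|D_s(x,t)| \geq k) - 2k e^{-cs} - p_s(k).
\end{equation}
A contact process with at most $k$ particles dies within one unit of time with probability at least $b^k$, where $b = (1 - e^{-1}) \, e^{-\lambda_2}$.
Hence
$$ P(0 < |D_s(x,t)| < k) \ \leq \ b^{-k} \, (\rho_{t-s} - \rho_{t-s+1}) \ \longrightarrow \ 0 \qquad \text{as } t \to \infty, $$
and the first term on the right of \eqref{density} tends to $\rho$.
Now take $k = s^{2d+1}$, let $s \to \infty$ and use Lemma \ref{time-s}.
\end{proof}

To finish, recall that $\bar\eta_t(x)$ equals 2 with probability $\rho_t$, and 0 otherwise.
It follows that
$$ P(\eta_t(x) \neq \bar\eta_t(x)) \ \leq \ \rho_t - P(\eta_t(x) = 2) + 2 \, P(\eta_t(x) \neq 0, \ \bar\eta_t(x) = 0). $$
By Lemmas \ref{upper} and \ref{lower}, the left-hand side tends to 0.
So $\eta_t$ and $\bar\eta_t$ agree on any given finite set with probability tending to 1.
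Since $\bar\eta_t \Rightarrow \mu_2$, Theorem \ref{main} follows. \hspace{2mm} $\square$

\renewcommand{\refname}{\normalsize\bf References}
\end{document}
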